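\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Lh}{\Lambda^{\rm hom}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bh}{\mathcal{B}^{\#}}
\newcommand{\W}{\dot{\mathscr{W}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Res}{\mathscr{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{g}}
\newcommand{\muh}{\mu_{\#}}
\newcommand{\xih}{\xi^{\#}}
\newcommand{\Rb}{R_{\rm b}}
\newcommand{\Rc}{R_{\rm c}}
\newcommand{\Rd}{R_{\rm def}}
\newcommand{\Ne}{N_{\rm e}}
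\newcommand{\NeR}{N_{{\rm e},R}}
\newcommand{\hop}{h_{\rm hop}}
\newcommand{\ons}{h_{\rm ons}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\err}{err}

\title{A Short Proof of the Thermodynamic Limit for Crystal Defects in Finite Temperature Tight Binding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Lu and Ortner showed that a stable point defect in an infinite tight binding crystal,
with electrons at the Fermi level of the perfect lattice, is the limit of relaxed finite
clusters with a prescribed number of electrons. The error is $O(R^{-\min\{1,d/2\}})$ for
relaxation radius $R$ in dimension $d\le3$. We give a short, self-contained proof of this
theorem. A polynomial in the lattice Hessian replaces the theory of lattice Green's functions
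and pointwise far-field decay. One locality estimate in bond variables handles the defect,
the cluster surface and the elastic strain together. The cluster equilibrium is found by
minimising over a ball.
\end{abstract}

\section{Introduction}

A crystal defect is simulated on a finite cluster of atoms. In an electronic structure model
one must also decide how many electrons the cluster holds, and neither choice should matter
once the cluster is large. For tight binding at positive Fermi temperature, with relaxed
nuclei, this was established by Chen, Lu and Ortner \cite{CLO}. Their main theorem says that
every strongly stable minimiser of the grand potential of the infinite system is approximated,
at an explicit rate, by minimisers of the canonical free energy of finite clusters.

The proof in \cite{CLO} draws on a substantial theory. It uses the locality and the
infinite-volume limits of site energies and their derivatives, following Chen and Ortner
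\cite{CO}. It takes the construction of the limit functional, and the decay
$|D\bar u(\ell)|\le C|\ell|^{-d}$ of its minimisers, from Ehrlacher, Ortner and Shapeev
\cite{EOS} and Chen, Nazar and Ortner \cite{CNO}. That decay comes from pointwise bounds on the
lattice Green's function, and a truncation lemma turns it into an approximation rate. Finally,
the inverse function theorem is applied to the coupled equations for the nuclei and the chemical
potential. Later work has sharpened the far-field theory, again through Green's functions
\cite{BO,BHO}, and has treated zero Fermi temperature \cite{OT}.

Here we prove the same theorem (Theorem~\ref{th:main}) without using any result from these
papers. The convergence of the Fermi level (Theorem~\ref{th:mu}) is proved on the way. We also
obtain the converse statement of \cite{CLO} on accumulation points
(Theorem~\ref{th:converse}); its wording there needs a correction, which is explained in
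Remark~\ref{rem:converse}. Three observations shorten the argument.

First, we treat the bond vectors as independent variables and remove an atom by stretching its
bonds beyond the cut-off. The perfect crystal, the defective crystal and all clusters are then
points of one linear space. Every comparison between them is the mean value theorem.

Second, the rate depends only on how well $\bar u$ can be approximated in energy by
displacements supported in $B_R$. For the linearised equation, an explicit polynomial of degree
proportional to $R$ in the Hessian produces an approximation with error $O(R^{-d/2})$. The
nonlinear terms contribute only the square of the error at radius $R/4$, and can be absorbed.
This is where most of the saving lies.

Third, it is enough to compare the forces of the cluster with those of the infinite system.
We minimise the free energy over a small ball and check that the minimiser is interior. No
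Hessian of the finite system and no coupled Jacobian appear.

Several ingredients are borrowed, although we prove them. The resolvent bound is that of Combes
and Thomas \cite{CT}, used for tight binding in \cite{CO,CLO}. The equality of canonical and
grand-canonical forces, and the counting argument for the Fermi level, are from \cite{CLO}.
Linearising about the perfect lattice, and deducing its stability from that of the defect, are
from \cite{EOS}. Chebyshev polynomials of a local operator are a classical source of locality
estimates \cite{DMS,Carne}; the closest use we know is Bauerschmidt's finite range
decomposition of Green's functions \cite{Bau}. The final comparison is a variant of Strang's
lemma from finite element theory.

\subsubsection*{Outline}
Section~\ref{sec:model} describes the model and states the locality estimate.
Section~\ref{sec:limit} introduces the defect and states the theorems.
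Section~\ref{sec:concl} comments on the scope of the method, and Section~\ref{sec:proofs}
contains the proofs.

\subsubsection*{Notation}
We write $\|\cdot\|_p$ for $\ell^p$ norms, $\la\cdot,\cdot\ra$ for the $\ell^2$ product and for
duality, and $\delta$, $\delta^2$ for first and second variations. The identity map is
$x(\ell)=\ell$, and $B_R$ is the ball of radius $R$ about the origin. Constants $C,c>0$ may
depend on the model, on $\bar u$ and on the bounds assumed in a statement. They never depend on
the radii, the position or the test function.

\section{The Tight Binding Model}\label{sec:model}

\subsection{Free energy and grand potential}

Let $d\in\{1,2,3\}$ and let $\Omega\subset\R^d$ be a set of sites. A map $y:\Omega\to\R^d$ is a
\emph{configuration with parameter} $\mm>0$ if $r_{\ell k}:=|y(\ell)-y(k)|\ge\mm|\ell-k|$ for
all $\ell,k\in\Omega$. Its Hamiltonian has entries
\[
\Hy(y)_{\ell k}=\hop(r_{\ell k})\quad(\ell\ne k),\qquad
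\Hy(y)_{\ell\ell}=\ons\Big(\sum_{k\ne\ell}\varrho(r_{\ell k})\Big).
\]
Here $\hop,\varrho\in C^3((0,\infty))$ vanish on $[\Rc,\infty)$, and $\ons\in C^3(\R)$.
(In \cite{CLO} the domain of $\ons$ is written $(0,\infty)$, although its argument vanishes for
an isolated atom. Only a compact interval containing the values that occur is relevant, and we
extend $\ons$ from there to $\R$.)

Fix an inverse temperature $\beta\in(0,\infty)$ and put
\[
f(\lambda)=\frac1{1+e^{\beta\lambda}},\qquad
\gp(\lambda)=-\frac2\beta\ln(1+e^{-\beta\lambda}),\qquad\text{so that }\gp'=2f .
\]
For finite $\Omega$, the grand potential and the electron number at chemical potential $\tau$ are
\[
G(y,\tau)=\Tr\gp(\Hy(y)-\tau),\qquad N(y,\tau)=\Tr 2f(\Hy(y)-\tau)=-\partial_\tau G(y,\tau).
\]
Let $0<\Ne<2\,\#\Omega$. Since $\partial_\tau N>0$, the equation $N(y,\mu)=\Ne$ has a unique
solution $\mu(y)$, which is $C^1$ in $y$. The Helmholtz free energy is
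$E(y)=G(y,\mu(y))+\mu(y)\Ne$. The terms containing $\delta\mu$ cancel on differentiation, so
\begin{equation}\label{eq:EG}
\delta E(y)=\delta_yG(y,\tau)\big|_{\tau=\mu(y)} .
\end{equation}

\subsection{Bond variables and locality}\label{sec:bonds}

Let $\Gamma\subset\R^d$ be a set whose points are at least $s>0$ apart. Fix $\mm\in(0,1)$ and
$r_0\ge\Rc/\mm$. A \emph{bond} is a pair $b=(\ell,k)$ of distinct sites with $|\ell-k|\le r_0$,
ordered lexicographically. We write $\B$ for the set of bonds and $D_bv=v(k)-v(\ell)$. When
measuring distances we identify a bond with its midpoint.

In a configuration with parameter $\mm$, only bonded sites interact and no two atoms are closer
than $\mm s$. We may therefore alter $\hop$ and $\varrho$ on $(0,\mm s)$ so that they vanish
near $0$. For \emph{any} $\xi\in\ell^\infty(\B;\R^d)$, define $H(\xi)$ on $\ell^2(\Gamma)$ by
\[
H(\xi)_{\ell k}=H(\xi)_{k\ell}=\hop(|\xi_b|)\quad\text{for }b=(\ell,k),\qquad
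H(\xi)_{\ell\ell}=\ons\Big(\sum_{b\ni\ell}\varrho(|\xi_b|)\Big),
\]
with all other entries zero. These entries and their derivatives up to order three are bounded
uniformly in $\xi$. In particular $\|H(\xi)\|\le M$ for some constant $M$.

Fix a vector $\zeta$ with $|\zeta|>\Rc$, and call $b$ \emph{cut} if $\xi_b=\zeta$. For
$\Omega\subset\Gamma$ and $u:\Omega\to\R^d$, set
\[
\xi^\Omega_b(u)=D_b(x+u)\ \text{ if both ends of $b$ lie in }\Omega,\qquad
\xi^\Omega_b(u)=\zeta\ \text{ otherwise.}
\]
If $x+u$ has parameter $\mm$, then $H(\xi^\Omega(u))=\Hy(x+u)\oplus\ons(0)I$ on
$\ell^2(\Omega)\oplus\ell^2(\Gamma\setminus\Omega)$.

With $\partial_b=\partial/\partial\xi_b$, the \emph{occupation} of a site and the \emph{stress}
in a bond are
\[
\nn_\ell(\xi,\tau)=2f(H(\xi)-\tau)_{\ell\ell},\qquad
\sigma_b(\xi,\tau)=\Tr\big[2f(H(\xi)-\tau)\,\partial_bH(\xi)\big]\in\R^d .
\]
The trace has at most four terms. Since $H$ does not depend on $\xi_b$ near $\xi_b=\zeta$,
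\begin{equation}\label{eq:cut}
\sigma_b=0\quad\text{and}\quad\partial_b\sigma_{b'}=\partial_{b'}\sigma_b=0
\qquad\text{for every cut bond $b$ and every $b'$.}
\end{equation}

\begin{lemma}\label{le:loc}
{\rm(i)} If $p$ is finitely supported, then
\[
\Tr\big[\gp(H(\xi+p)-\tau)-\gp(H(\xi)-\tau)\big]=\int_0^1\la\sigma(\xi+tp,\tau),p\ra\dd t,
\]
and the operator on the left is of trace class.

{\rm(ii)} There are $C,\eta>0$ with the following property. Write
$[p]_a=\sum_{b}e^{-\eta|a-b|}|p_b|$. Let $F$ be $\nn_a$ for a site $a$, or $\sigma_a$ or
$\partial_\tau\sigma_a$ for a bond $a$. Then $F$ is $C^2$ in $\xi$, and for all
$\xi,p,q\in\ell^\infty$ and $\tau\in\R$,
\[
|\delta F(\xi,\tau)p|\le C[p]_a,\qquad|\delta^2F(\xi,\tau)(p,q)|\le C[p]_a[q]_a .
\]
\end{lemma}

The proof is in \S\,\ref{sec:pf-loc}. We will often use two consequences, given by the mean
value theorem and by Young's inequality:
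\begin{equation}\label{eq:mvt}
|F(\xi',\tau)-F(\xi,\tau)|\le C[\xi'-\xi]_a,\qquad
\|[p]\|_j\le C\|p\|_j\quad(j=1,2,\infty).
\end{equation}

\section{Thermodynamic limit of a crystal defect}\label{sec:limit}

\subsection{Reference configuration and energy space}

Let $\Lh=A\Z^d$ with $A$ invertible. The reference configuration $\La\subset\R^d$ of the defect
agrees with $\Lh$ outside a ball $B_{\Rd}$ and has finitely many points inside it. Fix
$\gamma>0$. For a displacement $u$ on $\La$, or on a subset of $\La$, define
\[
\|Du\|_{\ell^p_\gamma}^p=\sum_\ell\Big(\sum_ke^{-2\gamma|\ell-k|}|u(k)-u(\ell)|^2\Big)^{p/2},
\qquad\|u\|:=\|Du\|_{\ell^2_\gamma},
\]
where the sums run over the domain of $u$. We use the spaces
\begin{gather*}
\W=\{u:\La\to\R^d:\|u\|<\infty\},\qquad\W_R=\{u\in\W:u=0\text{ outside }B_R\},\\
\Adm(\La)=\{u\in\W:x+u\text{ has some parameter }\mm>0\}.
\end{gather*}

\subsection{Limit of the chemical potential}

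Let $\Hy^\#$ be the Hamiltonian of the undeformed lattice $\Lh$. Its occupation per site,
$\nn_\#(\tau)=2f(\Hy^\#-\tau)_{00}$, is an average of $2f(\lambda-\tau)$ with respect to a
spectral probability measure. Hence $\nn_\#'>0$, and there is a unique \emph{Fermi level}
$\muh$ with $\nn_\#(\muh)=1$.

\begin{theorem}\label{th:mu}
Let $x+u$ be a configuration on $\Omega=\La\cap B_L$ with parameter $\mm$, and let
$|\Ne-\#\Omega|\le K$. For all sufficiently large $L$, and with constants independent of $u$,
\[
|\mu(x+u)-\muh|\le C\big(L^{-1}+L^{-d}\|Du\|_{\ell^1_\gamma}\big)
\le C'\big(L^{-1}+L^{-d/2}\|Du\|_{\ell^2_\gamma}\big).
\]
\end{theorem}

\subsection{Main result: the thermodynamic limit}

For $u\in\Adm(\La)$ constant outside a ball, the grand potential difference is
\begin{equation}\label{eq:G}
\G(u)=\sum_{\ell\in\La}\Big(\gp(\Hy(x+u)-\muh)_{\ell\ell}-\gp(\Hy(x)-\muh)_{\ell\ell}\Big).
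\end{equation}
In \cite{CLO} the diagonal entries here and in $\nn_\#$ are defined as limits over growing
clusters. The definitions agree, because the cluster Hamiltonians are uniformly bounded and
converge strongly.

\begin{lemma}\label{le:G}
The set $\Adm(\La)$ is open in $\W$, and finitely supported displacements are dense in $\W$.
The series \eqref{eq:G} converges, and $\G$ has a unique continuous extension to $\Adm(\La)$.
This extension is $C^2$.
\end{lemma}

With $\arg\min$ denoting the set of local minimisers, the limit problem is
\begin{equation}\label{eq:Pinf}
\bar u\in\arg\min\{\G(u):u\in\Adm(\La)\}.
\end{equation}

For the finite problem, choose a buffer width $\Rb=\Rb(R)\ge0$ and put
$\La_R=\La\cap B_{R+\Rb}$ and $N_R=\#\La_R$. Let $\E_R(u)$ and $\mu_R(u)$ be the free energy and
the chemical potential of $(x+u)|_{\La_R}$ with $\NeR$ electrons. We seek
\begin{equation}\label{eq:PR}
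\bar u_R\in\arg\min\{\E_R(u):u\in\Adm(\La)\cap\W_R\},\qquad\bar\mu_R=\mu_R(\bar u_R).
\end{equation}
In \cite{CLO} this is written as a minimisation over pairs $(u,\tau)$ subject to $N=\NeR$.
That constraint says exactly that $\tau=\mu_R(u)$.

\begin{theorem}\label{th:main}
Suppose that $|N_R-\NeR|$ is bounded. Let $\bar u$ solve \eqref{eq:Pinf} and be strongly stable:
for some $\bar c>0$,
\begin{equation}\label{eq:stab}
\la\delta^2\G(\bar u)v,v\ra\ge\bar c\,\|Dv\|_{\ell^2_\gamma}^2\qquad\text{for all }v\in\W .
\end{equation}
Then there are $R_0,c_{\rm b},C>0$ such that, whenever $R>R_0$ and $\Rb>c_{\rm b}\log R$,
problem \eqref{eq:PR} has a solution with
\[
\|D\bar u_R-D\bar u\|_{\ell^2_\gamma}+|\bar\mu_R-\muh|\le CR^{-\min\{1,d/2\}} .
\]
\end{theorem}

In the opposite direction, no stability is needed.

\begin{theorem}\label{th:converse}
Let $R_j\to\infty$ and let $(\bar u_j,\bar\mu_j)$ solve \eqref{eq:PR} with $R=R_j$. Suppose that
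$|N_{R_j}-N_{{\rm e},R_j}|$ and $\|\bar u_j\|$ are bounded, and that the configurations
$x+\bar u_j$ have a common parameter. Then $\bar\mu_j\to\muh$, and along a subsequence
\[
\bar u_j(k)-\bar u_j(\ell)\to\bar u(k)-\bar u(\ell)\qquad\text{for all }\ell,k\in\La .
\]
Every such limit $\bar u$ belongs to $\Adm(\La)$ and satisfies $\delta\G(\bar u)=0$. If each
$\bar u_j$ is minimal in \eqref{eq:PR} within a $\|\cdot\|$-ball about $\bar u_j$ whose radius
is independent of $j$, then $\bar u$ solves \eqref{eq:Pinf}.
\end{theorem}

\begin{remark}\label{rem:converse}
Theorems~\ref{th:mu}--\ref{th:converse} correspond to Theorems 3.1--3.3 in the arXiv version
of \cite{CLO}. The last of these is stated there without the common parameter, and it asserts
that $\bar u$ always solves \eqref{eq:Pinf}. Its proof, however, uses a common parameter and
shows only that $\delta\G(\bar u)=0$. The literal statement fails on both counts.

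Take $\La=\Z^d$, $\ons\equiv0$, $\Rc=\frac12$, $\hop>0$ on $(0,\frac12)$ and $\NeR=N_R$. Then
$\muh=0$. Let $u_t$ move the atom at the origin to $te_1$ and fix all others. For
$0\le t<\frac12$ the Hamiltonian vanishes near $u_t$, so $u_t$ solves \eqref{eq:PR}. For
$\frac12<t<1$, with $h=\hop(1-t)$, the strict concavity of $\gp$ gives
\[
\G(u_t)=\gp(h)+\gp(-h)-2\gp(0)<0=\G(u_{1/2}).
\]
So the limit as $t\uparrow\frac12$ is not a local minimiser. If instead $\hop\equiv0$, every
$u_t$ with $0\le t<1$ solves \eqref{eq:PR}, and the limit as $t\uparrow1$ is not admissible.
\end{remark}

\section{Conclusions}\label{sec:concl}

Apart from the explicit dependence on $\tau$, the electronic structure enters the proof of
Theorem~\ref{th:main} only through Lemma~\ref{le:loc}. The elastic far field enters only through
the approximation bound of Lemma~\ref{le:best}, whose proof is the same for $d=1,2,3$. That
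bound is weaker than the pointwise decay established in \cite{EOS,CNO}, which we neither use
nor recover. We have also not treated the extensions to periodic cells and to dislocations in
the appendices of \cite{CLO}. For a dislocation the source term in Lemma~\ref{le:lin} need not
be summable, so that lemma would have to be refined.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{le:loc}}\label{sec:pf-loc}

Let $\mathscr C$ be the boundary of the rectangle $|{\rm Re}\,z|\le M+1$,
$|{\rm Im}\,z|\le\pi/(2\beta)$. The functions $f(z-\tau)$ and $\gp(z-\tau)$ are analytic near
this rectangle. On it ${\rm Re}\,e^{\pm\beta(z-\tau)}\ge0$, so $|f|\le1$, $|1-f|\le1$ and
$|f'|\le\beta$ at $z-\tau$, for every real $\tau$. For $z\in\mathscr C$ the resolvent
$\Res=(z-H(\xi))^{-1}$ is uniformly bounded.

(i) Put $H_t=H(\xi+tp)$, with resolvent $\Res_t$. The matrix $\dot H_t$ has a fixed finite
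support. Hence
\[
\frac{\rm d}{{\rm d}t}\gp(H_t-\tau)=\frac1{2\pi i}\oint_{\mathscr C}\gp(z-\tau)\Res_t\dot H_t\Res_t\dd z
\]
is continuous in trace norm. By cyclicity its trace is
$\Tr[\gp'(H_t-\tau)\dot H_t]=\la\sigma(\xi+tp,\tau),p\ra$. Integrate over $t$.

(ii) Fix sites $\ell,k$ and let $\phi=2\eta\min\{|\cdot-k|,|\ell-k|\}$. The matrix
$e^\phi He^{-\phi}-H$ has entries $O(\eta)$, with boundedly many in each row and column. Its norm
is therefore $O(\eta)$. For a small fixed $\eta$, a Neumann series gives
$\|e^\phi\Res e^{-\phi}\|\le C$, and the $(\ell,k)$ entry yields
\[
|\Res_{\ell k}|\le Ce^{-2\eta|\ell-k|}.
\]
Now $\delta\Res\,p=\Res(\delta H\,p)\Res$ and
\[
\delta^2\Res(p,q)=\Res\,\delta^2H(p,q)\,\Res+\Res(\delta H\,p)\Res(\delta H\,q)\Res
+\Res(\delta H\,q)\Res(\delta H\,p)\Res .
\]
The matrices $\partial_bH$ and $\partial_b\partial_{b'}H$ are bounded and supported on the ends
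of $b$, and the latter vanishes unless $b$ and $b'$ share a site. So
$|(\delta\Res\,p)_{\ell k}|\le C[p]_\ell$, and
\[
|\delta^2\Res(p,q)_{\ell k}|\le C\sum_{b,b'}e^{-2\eta(|\ell-b|+|b-b'|)}
\big(|p_b||q_{b'}|+|q_b||p_{b'}|\big)\le C[p]_\ell[q]_\ell ,
\]
because $|\ell-b|+|\ell-b'|\le2|\ell-b|+|b-b'|$. By Cauchy's formula, the same bounds hold for
the entries of $f(H-\tau)$ and $f'(H-\tau)$. Each $F$ is a sum of at most four such entries
located next to $a$. Their coefficients depend only on the bonds next to $a$ and are bounded in
$C^2$. The product rule completes the proof. \qed

\subsection{Proof of Lemma \ref{le:G}}\label{sec:pf-G}

The conventions of this subsection remain in force for the rest of the paper. We take
$\Gamma=\La\cup\Lh$. In each proof, $\mm\in(0,1)$ is at most half the parameter of the given
configurations. We choose $r_0$ so large that $r_0\ge|Ae_i|$ for all $i$ and the graph
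$(\Gamma,\B)$ is connected. Let $\Bh$ be the set of bonds with both ends in $\Lh$. All but
finitely many bonds have both ends in $\La\cap\Lh$. Fix $\ell_0\in\La\cap\Lh$. A function on
$\La$ or on $\Lh$ is extended to $\Gamma$ by its value at $\ell_0$.

\medskip\noindent\emph{Step 1. Norms.}
Any two sites $\ell,k$ are joined by a path of at most $C|\ell-k|$ bonds. So for
$v:\Gamma\to\R^d$,
\[
|v(\ell)-v(k)|^2\le C|\ell-k|\sum_{|b-\ell|\le C|\ell-k|}|D_bv|^2 .
\]
This estimate, and its sum against $e^{-2\gamma|\ell-k|}$, give
\begin{equation}\label{eq:n1}
|v(\ell)-v(k)|\le C|\ell-k|\,\|Dv\|_2,\qquad\big\|v|_\La\big\|\le C\|Dv\|_2 .
\end{equation}
Conversely,
\begin{equation}\label{eq:n2}
\|Dv\|_2\le C\|v\|\ \text{ for $v$ on }\La,\qquad
\|Dv\|_2\le C\|Dv\|_{\ell^2(\Bh)}\ \text{ for $v$ on }\Lh .
\end{equation}
Indeed, on each of the finitely many exceptional bonds, $D_bv$ is a difference of values of $v$
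at two fixed sites of its domain. In the second case it is a telescoping sum along $\Bh$.

By \eqref{eq:n1} and \eqref{eq:n2} there is $r_*>0$ such that, if $x+u$ has parameter $2\mm$ and
$\|v\|\le r_*$, then $x+u+v$ has a parameter larger than $\mm$. Thus $\Adm(\La)$ is open.

\medskip\noindent\emph{Step 2. Density.}
For $u$ on $\Lh$ or on $\La$, define
\[
\err(u,R)=\inf\big\{\|D(u-w)\|_{\ell^2(\Bh)}:\ w:\Lh\to\R^d,\ w=0\text{ outside }B_R\big\}.
\]
If $Du\in\ell^2$, then $\err(u,R)\to0$ as $R\to\infty$. To see this, let $\phi_n$ be the uniform
probability on $A\{1,\dots,n\}^d$. The function $u-\phi_n*u$ lies in $\ell^2(\Lh)$, so it is a
limit of finitely supported functions. Moreover $D(\phi_n*u)=\phi_n*Du\to0$ in $\ell^2$, since
$\|\phi_n\|_1=1$ and $\|\phi_n\|_2\to0$.

For $u\in\W$ and $R\ge\Rd$ we have
\begin{equation}\label{eq:transfer}
\inf_{w\in\W_R}\|u-w\|\le C\err(u,R).
\end{equation}
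Indeed, given $w$ as in the definition of $\err$, extend $z=(u-w)|_{\Lh}$ to $\Gamma$. Then
$(u-z)|_\La\in\W_R$, and $\|z|_\La\|\le C\|Dz\|_{\ell^2(\Bh)}$ by \eqref{eq:n1} and
\eqref{eq:n2}. This proves density.

\medskip\noindent\emph{Step 3. The functional.}
Write $\xi(u)=\xi^\La(u)$ and $\xih=\xi^{\Lh}(0)$. The field $\xi(u)-\xih$ equals $Du$ except on
finitely many bonds, so
\begin{equation}\label{eq:xi2}
\|\xi(u)-\xih\|_2\le C(1+\|u\|).
\end{equation}
The stress $\sigma_b(\xih,\tau)$ vanishes off $\Bh$. For $b=(\ell,k)\in\Bh$ it depends only on
$k-\ell$ and $\tau$. By telescoping,
\begin{equation}\label{eq:balance}
\la\sigma(\xih,\tau),Dv\ra=0\qquad\text{for all $\tau$ and all finitely supported }v:\Gamma\to\R^d .
\end{equation}
Put $\Sigma(u)=\sigma(\xi(u),\muh)-\sigma(\xih,\muh)$. By \eqref{eq:mvt} and \eqref{eq:xi2},
$\Sigma$ is a Lipschitz map from $\W$ to $\ell^2(\B)$. Since
$\|[p][q]\|_2\le C\|p\|_2\|q\|_2$, Lemma~\ref{le:loc}(ii) and \eqref{eq:cut} show that it has
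the Lipschitz derivative $v\mapsto\delta\sigma(\xi(u),\muh)Dv$.

For the moment define $\G$ with $H(\xi(u))$ in place of $\Hy(x+u)$. This changes nothing when
$x+u$ has parameter $\mm$. For $u,v$ constant outside a ball, Lemma~\ref{le:loc}(i),
\eqref{eq:cut} and \eqref{eq:balance} show that the series converges and that
\[
\G(u+v)-\G(u)=\int_0^1\la\Sigma(u+tv),Dv\ra\dd t .
\]
The case $u=0$ defines a continuous extension of $\G$ to $\W$. By density this extension is
unique, and the identity holds for all $u,v\in\W$. Hence $\G$ is $C^2$, with
\begin{equation}\label{eq:dG}
\la\delta\G(u),v\ra=\la\Sigma(u),Dv\ra,\qquad
\la\delta^2\G(u)v,w\ra=\la\delta\sigma(\xi(u),\muh)Dv,Dw\ra .
\end{equation}
As $\mm$ can be taken arbitrarily small, the lemma follows. \qed

\subsection{Proof of Theorem \ref{th:mu}}

Put $\mu=\mu(x+u)$ and $p=\xi^\Omega(u)-\xih$. Then $p_b=D_bu$ for bonds in $\Omega\cap\Lh$, and
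$|p_b|\le C+|D_bu|$ for the boundedly many other bonds in $\Omega$. On the remaining bonds
$|p_b|\le C$, and all but boundedly many of them have $|b|\ge L-r_0$. Each spherical shell of
width one inside $B_L$ contains $O(L^{d-1})$ sites. Therefore
\[
\sum_{\ell\in\Omega}[p]_\ell\le C\|Du\|_{\ell^1_\gamma}+C+C\sum_{\ell\in\Omega}e^{-\eta(L-|\ell|)/2}
\le C\big(\|Du\|_{\ell^1_\gamma}+L^{d-1}\big).
\]
We have $\Ne=\sum_{\ell\in\Omega}\nn_\ell(\xi^\Omega(u),\mu)$, and
$\nn_\ell(\xih,\mu)=\nn_\#(\mu)$ for $\ell\in\Lh$. The finitely many other sites contribute
$O(1)$. So \eqref{eq:mvt} and $|\Ne-\#\Omega|\le K$ give
\[
\#\Omega\;|\nn_\#(\mu)-\nn_\#(\muh)|\le C\big(\|Du\|_{\ell^1_\gamma}+L^{d-1}\big).
\]
Next, $2f(M-\mu)\le\Ne/\#\Omega\le2f(-M-\mu)$ and $\Ne/\#\Omega\to1$. Hence $|\mu|\le M+1$ for
large $L$, and likewise $|\muh|\le M$. On $[-M-1,M+1]$ we have $\nn_\#'\ge c$. Dividing by
$\#\Omega\ge cL^d$ gives the first inequality, and Cauchy--Schwarz gives the second. \qed

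\subsection{Approximation by finitely supported displacements}

We begin with the linear problem. In the next lemma all functions live on $\Lh$ and all bond
fields on $\Bh$.

\begin{lemma}\label{le:lin}
Let $S$ be a real, symmetric, translation invariant operator on $\ell^2(\Bh;\R^d)$ with
$|S_{bb'}|\le Ce^{-\eta|b-b'|}$. Let $Du\in\ell^2$ and $\psi\in\ell^1$. Suppose that, for all
finitely supported $v$,
\[
\la SDv,Dv\ra\ge c\|Dv\|_2^2\qquad\text{and}\qquad\la SDu,Dv\ra=\la\psi,Dv\ra .
\]
Then, for all large $R$,
\[
\err(u,R)\le CR^{-d/2}\|\psi\|_1+C\sum_{|b|>R/2}|\psi_b| .
\]
\end{lemma}

\begin{proof}
Rescale $S$ and $\psi$ so that $\Lop=D^*SD$ satisfies $0\le\Lop\le1$ on $\ell^2$. With $T_n$ the
Chebyshev polynomial, let
\[
Q_n(\lambda)=\frac{1-T_n(1-2\lambda)}{2n^2\lambda},\qquad P_n(\lambda)=\frac{1-Q_n(\lambda)}{\lambda}.
\]
Since $Q_n(\sin^2\theta)=(\sin n\theta/(n\sin\theta))^2$, we have $Q_n(0)=1$ and
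$0\le Q_n(\lambda)\le\min\{1,(n^2\lambda)^{-1}\}$ on $(0,1]$. In particular $P_n$ is a polynomial
of degree less than $n$. By the recurrence $T_{n+1}(t)=2tT_n(t)-T_{n-1}(t)$, the absolute values
of its coefficients sum to at most $7^n$. Let $\psi'$ be the restriction of $\psi$ to
$|b|\le R/2$, and set
\[
w=P_n(\Lop)D^*\psi' .
\]

\emph{Step 1. $w$ is close to $u$.}
Identify $\Lh$ with $\Z^d$ and take Fourier series in $\kappa\in[-\pi,\pi]^d$. The symbol of $D$
is $O(|\kappa|)$. Also $\||\kappa|\hat v\|_{L^2}\le C\|Dv\|_2$, because the lattice generators
are bonds. By coercivity, the Hermitian symbol of $\Lop$ satisfies
$c|\kappa|^2\le\hat\Lop(\kappa)\le1$. Hence $|Q_n(\hat\Lop(\kappa))|\le C/(1+n^2|\kappa|^2)$,
and for finitely supported $v$,
\[
\|DQ_n(\Lop)v\|_\infty\le C\int\frac{|\kappa||\hat v(\kappa)|}{1+n^2|\kappa|^2}\dd\kappa
\le Cn^{-d/2}\|Dv\|_2 .
\]
The last step is Cauchy--Schwarz, and uses $d\le3$. Since $\Lop w=(1-Q_n(\Lop))D^*\psi'$,
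\begin{align*}
\la SD(u-w),Dv\ra&=\la\psi-\psi',Dv\ra+\la\psi',DQ_n(\Lop)v\ra\\
&\le\big(\|\psi-\psi'\|_1+Cn^{-d/2}\|\psi\|_1\big)\|Dv\|_2 .
\end{align*}
By density we may let $Dv\to D(u-w)$. Coercivity then gives
\begin{equation}\label{eq:uw}
\|D(u-w)\|_2\le C\|\psi-\psi'\|_1+Cn^{-d/2}\|\psi\|_1 .
\end{equation}

\emph{Step 2. $w$ is negligible outside $B_R$.}
The entries of $\Lop$ are $O(e^{-\eta|\ell-k|})$, so $\Lop$ is bounded in the norm
$\|w\|_*=\sum_\ell e^{\eta|\ell|/2}|w(\ell)|$. Thus $\|w\|_*\le C_1^n\|D^*\psi'\|_*$ for a
constant $C_1>1$. As $D^*\psi'$ is supported in $|\ell|\le R/2+r_0$,
\[
\sum_{\ell\notin B_R}|w(\ell)|\le e^{-\eta R/2}\|w\|_*\le C\,C_1^n\,e^{-\eta R/4}\|\psi\|_1 .
\]
Choose $n=\lfloor\eta R/(8\ln C_1)\rfloor$. Setting $w$ to zero outside $B_R$ then changes $Dw$
by at most $Ce^{-\eta R/8}\|\psi\|_1$ in $\ell^2$. Together with \eqref{eq:uw}, this proves the
lemma.
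\end{proof}

\begin{lemma}\label{le:best}
If $\bar u$ solves \eqref{eq:Pinf} and satisfies \eqref{eq:stab}, then for all large $R$ there
is $w_R\in\W_R$ with $\|\bar u-w_R\|\le CR^{-d/2}$.
\end{lemma}

\begin{proof}
Let $S=\delta\sigma(\xih,\muh)$ and $p=\xi(\bar u)-\xih\in\ell^2$. By \eqref{eq:cut}, the rows
and columns of $S$ outside $\Bh$ vanish. On $\Bh$ it is translation invariant. It is symmetric
because it is a Hessian, by Lemma~\ref{le:loc}(i), and its entries decay exponentially by
Lemma~\ref{le:loc}(ii).

\emph{Step 1. $S$ is coercive.}
Let $v$ be finitely supported on $\Lh$, and let $v_z=v(\cdot-z)$ with $z\in\Lh$. For large $|z|$,
$v_z$ is a displacement of $\La$ supported away from the defect. By \eqref{eq:dG} and
Lemma~\ref{le:loc}(ii),
\[
\big|\la\delta^2\G(\bar u)v_z,v_z\ra-\la SDv,Dv\ra\big|\le C\sum_b[p]_b\,[Dv_z]_b\,|D_bv_z| .
\]
The right side tends to zero as $|z|\to\infty$, since $[p]\in\ell^2$. So \eqref{eq:stab} and
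\eqref{eq:n2} give $\la SDv,Dv\ra\ge c\|Dv\|_{\ell^2(\Bh)}^2$.

\emph{Step 2. Linearisation.}
Define $\psi=SD\bar u-\Sigma(\bar u)$. By Taylor's formula,
$|\Sigma_b(\bar u)-(Sp)_b|\le C[p]_b^2$. Since $p-D\bar u$ is finitely supported,
Cauchy--Schwarz gives
\begin{equation}\label{eq:psi}
|\psi_b|\le C\sum_{b'\in\Bh}e^{-\eta|b-b'|}|D_{b'}\bar u|^2+Ce^{-\eta|b|}.
\end{equation}
In particular $\psi\in\ell^1$.

For finitely supported $v$ on $\Gamma$, \eqref{eq:balance} and \eqref{eq:cut} show that
$\la\Sigma(\bar u),Dv\ra$ depends only on $v|_\La$. It therefore equals
$\la\delta\G(\bar u),v|_\La\ra=0$, so $\la SD\bar u,Dv\ra=\la\psi,Dv\ra$. Apply this to the
extension of a function $v$ on $\Lh$, and write the finitely many $D_bv$ with $b\notin\Bh$ as
telescoping sums along $\Bh$. We obtain the same equation on $\Bh$, with $\psi$ changed in
finitely many entries. The bound \eqref{eq:psi} remains valid with a larger $C$.

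\emph{Step 3. Absorbing the nonlinearity.}
For $R\ge12r_0$, a function supported in $B_{R/4}$ has no differences on bonds with $|b'|>R/3$.
So \eqref{eq:psi} implies
\[
\sum_{|b|>R/2}|\psi_b|\le C\sum_{b'\in\Bh,\ |b'|>R/3}|D_{b'}\bar u|^2+Ce^{-cR}
\le C\err(\bar u,R/4)^2+Ce^{-cR}.
\]
Lemma~\ref{le:lin} now gives, for all large $R$,
\[
\err(\bar u,R)\le CR^{-d/2}+C\err(\bar u,R/4)^2\le CR^{-d/2}+\tfrac1{16}\err(\bar u,R/4),
\]
where we used $\err(\bar u,R)\to0$. Since $4^{d/2}\le8$, the function
$a(R)=R^{d/2}\err(\bar u,R)$ satisfies $a(R)\le C+\frac12a(R/4)$ for large $R$. It is bounded on
bounded intervals, hence bounded. The claim follows from \eqref{eq:transfer}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Put $\varepsilon_R=R^{-\min\{1,d/2\}}$.

\medskip\noindent\emph{Step 1. Comparison of forces.}
This step does not involve $\bar u$. Let $u\in\W_R$ with $\|u\|\le K$, and let $x+u$ have a
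parameter larger than $\mm$. Theorem~\ref{th:mu} with $L=R+\Rb$ shows that $\mu=\mu_R(u)$
satisfies
\begin{equation}\label{eq:mu}
|\mu-\muh|\le C\varepsilon_R .
\end{equation}
Let $v\in\W_r$ with $1+\Rd\le r\le R$. By \eqref{eq:EG} and Lemma~\ref{le:loc}(i),
$\la\delta\E_R(u),v\ra=\la\sigma(\xi^{\La_R}(u),\mu),Dv\ra$. Using \eqref{eq:dG} and
\eqref{eq:balance}, we get
\begin{align*}
\la\delta\E_R(u)-\delta\G(u),v\ra
&=\big\la\sigma(\xi^{\La_R}(u),\mu)-\sigma(\xi(u),\mu),Dv\big\ra\\
&\quad+\int_{\muh}^{\mu}\big\la\partial_\tau\sigma(\xi(u),\tau)-\partial_\tau\sigma(\xih,\tau),Dv\big\ra\dd\tau .
\end{align*}
We apply \eqref{eq:mvt} to both terms. In the first, $\xi^{\La_R}(u)-\xi(u)$ is bounded and
vanishes for $|b|<R+\Rb-r_0$, while $Dv$ is supported on the $O(r^d)$ bonds with $|b|\le r+r_0$.
In the second, the integrand is at most $C\|v\|$ in absolute value, by \eqref{eq:xi2}. Hence
\begin{equation}\label{eq:force}
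|\la\delta\E_R(u)-\delta\G(u),v\ra|\le C\big(r^{d/2}e^{-\eta(R+\Rb-r)/2}+\varepsilon_R\big)\|v\| .
\end{equation}
With $r=R$ and $\Rb>c_{\rm b}\log R$, where $c_{\rm b}=2d/\eta$, the right side is at most
$C\varepsilon_R\|v\|$.

\medskip\noindent\emph{Step 2. Minimisation over a ball.}
Take $r_*$ as in \S\,\ref{sec:pf-G}. Decrease it so that
$\la\delta^2\G(u)v,v\ra\ge\frac12\bar c\|v\|^2$ whenever $\|u-\bar u\|\le r_*$. The set
\[
\mathcal K_R=\{u\in\W_R:\|u-\bar u\|\le r_*\}
\]
is compact and convex, and consists of admissible displacements. For large $R$ it contains the
function $w_R$ of Lemma~\ref{le:best}. Let $\bar u_R$ minimise $\E_R$ over $\mathcal K_R$, and
put $v=\bar u_R-w_R$. Minimality gives $\la\delta\E_R(\bar u_R),v\ra\le0$. Since
$\delta\G(\bar u)=0$,
\begin{align*}
\tfrac12\bar c\|v\|^2&\le\la\delta\G(\bar u_R)-\delta\G(w_R),v\ra\\
&\le\la\delta\G(\bar u_R)-\delta\E_R(\bar u_R),v\ra+\la\delta\G(\bar u)-\delta\G(w_R),v\ra\\
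&\le C(\varepsilon_R+R^{-d/2})\|v\| .
\end{align*}
The last line uses \eqref{eq:force}, the Lipschitz continuity of $\Sigma$ and
Lemma~\ref{le:best}. It follows that $\|\bar u_R-\bar u\|\le C\varepsilon_R$. For large $R$ this
is less than $r_*$, so $\bar u_R$ is interior to $\mathcal K_R$ in $\W_R$ and solves
\eqref{eq:PR}. The estimate for $\bar\mu_R$ is \eqref{eq:mu}. \qed

\subsection{Proof of Theorem \ref{th:converse}}

The convergence $\bar\mu_j\to\muh$ follows from \eqref{eq:mu}. Each difference
$\bar u_j(k)-\bar u_j(\ell)$ is bounded in $j$, so a diagonal argument gives a subsequence along
which all of them converge. Any such limit $\bar u$ lies in $\W$ by Fatou's lemma, and
$x+\bar u$ inherits the common parameter. By dominated convergence,
$[D\bar u_j-D\bar u]_b\to0$ for every bond $b$.

Let $v$ be finitely supported with $\|v\|\le r_*$, and let $t\in[0,1]$. Apply \eqref{eq:force}
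with $r$ fixed, and then \eqref{eq:mvt}. Uniformly in $t$,
\[
\la\delta\E_{R_j}(\bar u_j+tv),v\ra=\la\Sigma(\bar u_j+tv),Dv\ra+o(1)
\longrightarrow\la\delta\G(\bar u+tv),v\ra .
\]
At $t=0$ the left side vanishes for large $j$, so $\delta\G(\bar u)=0$ by density.

Under the final hypothesis of the theorem, decrease $r_*$ below the radius of the balls.
Integrating over $t$ gives
\[
\G(\bar u+v)-\G(\bar u)=\lim_{j\to\infty}\big(\E_{R_j}(\bar u_j+v)-\E_{R_j}(\bar u_j)\big)\ge0 .
\]
By density this holds for all $v\in\W$ with $\|v\|<r_*$, so $\bar u$ solves \eqref{eq:Pinf}. \qed

\end{document}
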